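\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\St}{St}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bL}{\mathbf{L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exA}{Example}
\newtheoremstyle{TheoremForIntro}{.6em}{.6em}{\itshape}{}{\bfseries}{. }{ }{\thmname{#1}\thmnote{ \bfseries #3}}
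\theoremstyle{TheoremForIntro}
\newtheorem*{TheoremIntro}{Theorem}
\numberwithin{equation}{section}

\title{An isovariant Borsuk--Ulam theorem for all finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An equivariant map is isovariant if it enlarges no isotropy group. We prove that for every finite group $G$, an isovariant map $V\to W$ between representations forces $\dim V-\dim V^G\le \dim W-\dim W^G$. This is Wasserman's isovariant Borsuk--Ulam conjecture for finite groups. It follows from a positivity theorem for the regular character, which we prove using the classification of finite simple groups.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a finite group. A continuous equivariant map $f:X\to Y$ of $G$-spaces is called \emph{isovariant} when each point $x$ has the same isotropy group as $f(x)$. Equivalently, $f$ is injective on every orbit. The simplest spaces on which to study such maps are representations, which for us are real and finite dimensional. Even here there are isovariant maps with no linear counterpart.

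\begin{exA}\label{exA}
Let $C_{30}$ be the group of $30$th roots of unity, and let $L_j$ be $\mathbb C$ with $\zeta$ acting by $\zeta^j$. Consider the equivariant map
\[
L_1\oplus L_1\to L_2\oplus L_3\oplus L_5,\qquad (u,v)\mapsto (u^2,\,v^3,\,(u+v)^5).
\]
Away from the origin at least two of the three coordinates are nonzero, so free orbits go to free orbits. Thus the map is isovariant, although the only equivariant linear map between these representations is zero.
\end{exA}

Isovariant maps are the natural morphisms for surgery on manifolds with group actions \cite{BQ}. They can often be replaced by equivariant maps when the fixed sets have large codimension \cite{Sch,KK}. Yeakel's isovariant Elmendorf theorem \cite{Yea} and the work of Klang and Yeakel \cite{KY1,KY2} build a homotopy theory for them without such gap hypotheses. A basic question about this category has remained open, even for the local models of $G$-manifolds: can an isovariant map lower the codimension of the fixed set? Wasserman \cite{Was} conjectured in 1991 that it cannot. Our main result confirms this for every finite group.

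\begin{TheoremIntro}[\ref{mainthm}]
Let $G$ be a finite group and let $V$ and $W$ be representations of $G$. If there is an isovariant map $V\to W$, then
\[
\dim V-\dim V^G\le \dim W-\dim W^G.
\]
\end{TheoremIntro}

The same inequality follows for the codimensions of all fixed sets under an isovariant map of smooth $G$-manifolds (Corollary \ref{manifolds}). Behind the theorem is a purely algebraic statement.

\begin{TheoremIntro}[\ref{characters}]
For every finite group $G$, the character $\Ind_1^G1-1_G$ is a nonnegative rational combination of the characters $\Ind_H^G1-\Ind_K^G1$, where $K\le G$ and $H$ is a normal subgroup of prime index in $K$.
\end{TheoremIntro}

\subsection*{Borsuk--Ulam precursors}

For $G$ of prime order, Theorem \ref{mainthm} is the classical Borsuk--Ulam theorem and its mod $p$ version \cite{Dold}. The corresponding statement for equivariant maps between fixed point free representation spheres holds, among finite groups, only for elementary abelian ones \cite{Nag21}. Wasserman found that isovariant maps behave much better. He called a compact Lie group a \emph{Borsuk--Ulam group} if it satisfies the conclusion of Theorem \ref{mainthm}. Write $\lambda(n)=\sum_{p\mid n}1/p$, where $p$ runs over primes.

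\begin{thm*}[\cite{Was}]
Tori and finite solvable groups are Borsuk--Ulam groups, and so is any extension of one Borsuk--Ulam group by another. A finite group is a Borsuk--Ulam group if $\lambda(n)\le1$ for all its element orders $n$.
\end{thm*}

This reduces the conjecture to simple groups. The condition on $\lambda$ fails as soon as there is an element of order $30$. Nagasaki \cite{Nag03} proved a weak inequality for every compact Lie group, with a factor depending on the group. Nagasaki and Ushitaki \cite{NU} proved the conjecture for $\mathrm{PSL}_2(q)$. Sumi \cite{Su1,Su2} developed criteria based on linear relations among the numbers $\dim V^H-\dim W^H$. He checked them for further simple groups, among them $\mathrm{PSL}_3(q)$, $\mathrm{PSU}_3(q)$, sporadic groups and alternating groups of small degree. We work with the same numbers, but our proof does not use these results.

On the algebraic side, Aramata and Brauer \cite{Ara,Bra} wrote $\Ind_1^G1-1_G$ as a positive combination of characters induced from nontrivial linear characters of cyclic subgroups. Theorem \ref{characters} allows arbitrary subgroups but requires the linear characters to have prime order, since those are the ones the Borsuk--Ulam theorem detects.

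An isovariant map gives a class function whose mean value increases along normal inclusions of prime index. We have to show that its mean over $G$ is at least its value at the identity. For a group of Lie type, we express the mean over $G$ by alternating sums over the faces of a hyperplane arrangement, one sum for each maximal torus. The main new ingredient is Lemma \ref{windows}, which uses the Gauss--Bonnet relation for polyhedral cones to rewrite each sum in terms that all have the right sign. This treats all types, ranks and fields at once. For alternating groups we condition on the cycle through a given point and prove an inequality for long cycles. For sporadic groups we use facts about centralizers and subgroups from the Atlas \cite{Atlas}.

Here is the plan. Section \ref{monotone} introduces the class functions and their formal properties. Sections \ref{lie}, \ref{alternating} and \ref{sporadic} treat the groups of Lie type, the alternating groups and the sporadic groups. Section \ref{final} deduces the main theorem and its consequences.

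\section{Monotone functions}\label{monotone}

For a real function $\beta$ on a finite group and a nonempty subset $X$, we write
\[
\beta[X]=\frac1{|X|}\sum_{g\in X}\beta(g).
\]

\begin{defn}
A function $\beta:G\to\RR$ is \emph{monotone} if $\beta(g)$ depends only on the conjugacy class of the subgroup $\langle g\rangle$, and $\beta[H]\le\beta[K]$ whenever $K\le G$ and $H$ is normal of prime index in $K$. The group $G$ is \emph{good} if $\beta(1)\le\beta[G]$ for every monotone $\beta$.
\end{defn}

Adding a constant preserves monotonicity, so we will often arrange that $\beta(1)=0$.

\begin{prop}\label{topology}
If there is an isovariant map $f:V\to W$ of $G$-representations, then there is a monotone function $\beta$ with $\beta[H]=\dim V^H-\dim W^H$ for all $H\le G$.
\end{prop}

\begin{proof}
Let $\beta(g)$ be the mean of $\chi_V-\chi_W$ over the generators of $\langle g\rangle$. This has the stated means on subgroups. Let $H$ be normal of prime index $p$ in $K$. Let $V'$ and $W'$ be $K$-invariant complements of $V^K$ in $V^H$ and of $W^K$ in $W^H$. By isovariance, $f$ sends the unit sphere $S(V')$ into $W^H\setminus W^K$, which retracts equivariantly to $S(W')$. The group $K/H$ acts freely on both spheres, so $\dim V'\le\dim W'$ by the Borsuk--Ulam theorem for $C_p$ \cite{Dold}. This says that $\beta[H]\le\beta[K]$.
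\end{proof}

\begin{lemma}\label{formal}
Let $\beta$ be monotone on $G$. Its pullback along any homomorphism $G'\to G$ is monotone. If $N$ is normal in $G$, then $\bar\beta(gN)=\beta[gN]$ is monotone on $G/N$. Quotients and extensions of good groups are good.
\end{lemma}

\begin{proof}
A homomorphism carries the uniform distribution on a subgroup to the uniform distribution on its image. This gives the claim about pullbacks, and so the claim about quotients. For $j$ prime to $|G|$, the $j$th power map is a bijection from $gN$ to $g^jN$ which preserves $\beta$. Also $\bar\beta[K/N]=\beta[K]$ for $N\le K$. Thus $\bar\beta$ is monotone. If $N$ and $G/N$ are good, then $\beta(1)\le\beta[N]=\bar\beta(1)\le\bar\beta[G/N]=\beta[G]$.
\end{proof}

Next we extend monotonicity to certain alternating sums.

\begin{lemma}\label{fourier}
Let a finite group $H$ act on an elementary abelian $p$-group $V=\bigoplus_{o\in B}V_o$, preserving each summand, where $B\ne\emptyset$. For $B'\subseteq B$ put $V_{B'}=\bigoplus_{o\in B'}V_o$. If $\beta$ is monotone on $H\ltimes V$, then
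\[
\sum_{B'\subseteq B}(-1)^{|B'|}\beta[HV_{B'}]\le0.
\]
\end{lemma}

\begin{proof}
For a character $\chi$ of $V$, set
\[
\gamma(\chi)=\frac1{|H||V|}\sum_{h\in H}\sum_{v\in V}\beta(hv)\chi(v).
\]
By orthogonality, $\beta[HV_{B'}]$ is the sum of $\gamma(\chi)$ over the $\chi$ which are trivial on $V_{B'}$. So the alternating sum is the sum of $\gamma(\chi)$ over the $\chi$ which are nontrivial on every $V_o$. These characters fall into packets $\{\chi,\chi^2,\dots,\chi^{p-1}\}$.

Conjugation by $V$ shows that $v\mapsto\beta(hv)$ is constant on cosets of $[V,h]$. Hence only elements $h$ of the stabilizer $H_\chi$ contribute to $\gamma(\chi^j)$, and
\[
\sum_{j=1}^{p-1}\gamma(\chi^j)=\frac{|H_\chi|}{|H|}\bigl(\beta[H_\chi\ker\chi]-\beta[H_\chi V]\bigr).
\]
This is at most $0$, because $H_\chi\ker\chi$ is normal of index $p$ in $H_\chi V$.
\end{proof}

The following is the analogue of a theorem of Uchida and van der Waall on zeta functions \cite{Uch,vdW}. We will use it without further comment.

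\begin{lemma}\label{solvable}
Let $\beta$ be monotone on $G$. If $H\le K\le G$ and $K$ is solvable, then $\beta[H]\le\beta[K]$.
\end{lemma}

\begin{proof}
We show by induction on $|N|$ that $\beta[H]\le\beta[HN]$ for every monotone function on a semidirect product $H\ltimes N$ with $N$ solvable. If $N\neq1$, it has a nontrivial characteristic elementary abelian subgroup $V$. Lemma \ref{fourier} with $|B|=1$ gives $\beta[H]\le\beta[HV]$. Induction applied to $\bar\beta$ on $H\ltimes N/V$ gives $\beta[HV]\le\beta[HN]$. Now pull $\beta$ back along the multiplication map $H\ltimes K\to K$.
\end{proof}

If $g$ has order $n$ and $d\mid n$, let $b_d$ be the mean of $\beta$ on the subgroup of order $d$ in $\langle g\rangle$. M\"obius inversion gives
\begin{equation}\label{mobius}
\varphi(n)\beta(g)=\sum_{d\mid n}\mu(n/d)\,d\,b_d.
\end{equation}
Wasserman's condition on $\lambda$ takes the following form.

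\begin{lemma}\label{primecond}
Let $\beta$ be monotone on $G$. Suppose that $g$ normalizes $N\le G$ and has order $n$ modulo $N$, with $\lambda(n)\le1$. Then $\beta[Ng]\ge\beta[N]$.
\end{lemma}

\begin{proof}
By Lemma \ref{formal} we may assume $N=1$ and $\beta(1)=0$. By induction on $n$, the function $\beta$ is nonnegative on the nongenerators of $\langle g\rangle$. These are covered by the maximal subgroups, so
\[
\varphi(n)\beta(g)\ge nb_n-\sum_{p\mid n}\frac np\,b_{n/p}\ge n(1-\lambda(n))b_n\ge0.\qedhere
\]
\end{proof}

\begin{ex}
The hypothesis on $\lambda$ is needed. For the map of Example \ref{exA}, normalize the function of Proposition \ref{topology} so that $\beta(1)=0$. Then $b_2=b_3=b_5=0$ and $b_6=b_{10}=b_{15}=b_{30}=2$. By \eqref{mobius}, $\beta=-1/4$ on the generators of $C_{30}$.
\end{ex}

\section{Groups of Lie type}\label{lie}

Let $\bG$ be a connected reductive group over $\overline{\mathbb F}_p$ with a Steinberg endomorphism $F$. The Suzuki and Ree cases are included. We write $F$-stable subgroups in boldface and their groups of fixed points in ordinary type, so $G=\bG^F$. General references are \cite{Car,GM}.

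\begin{thm}\label{liethm}
The group $G=\bG^F$ is good.
\end{thm}

We begin with the convex geometry. Let $(a_o)_{o\in\cO}$ be a finite family of vectors in a Euclidean space $E$ of dimension $r$. Zero and repeated vectors are allowed. A \emph{face} is a nonempty set of points $x\in E$ on which the sign ($+$, $0$ or $-$) of every $\langle a_o,x\rangle$ is prescribed. For a face $\ff$, let $\Psi_\ff$ be the set of $o$ with sign $+$. For $y\in E$, put
\[
\cO_>(y)=\{o:\langle a_o,y\rangle>1\},\qquad \cO_=(y)=\{o:\langle a_o,y\rangle=1\}.
\]

\begin{defn}
A subset $\Psi\subseteq\cO$ is a \emph{cut at $y$} if $\cO_>(y)\subseteq\Psi\subseteq\cO_>(y)\cup\cO_=(y)$. A \emph{window} is a pair $(\Psi,B)$ of disjoint subsets of $\cO$, with $B\ne\emptyset$, such that $\Psi$ and $\Psi\cup B$ are cuts at a common point.
\end{defn}

The empty set is a cut at $0$, and $\Psi_\ff$ is a cut at any large multiple of a point of $\ff$.

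We recall two classical facts about a polyhedral cone $C\subseteq E$; see \cite{McM} and \cite[\S\S2 and 4]{AL}. Put $\epsilon(C)=(-1)^{\dim C}$ if $C$ is a linear subspace, and $\epsilon(C)=0$ otherwise. The \emph{Euler relation} says that $\sum(-1)^{\dim\ff}=\epsilon(C)$ when $C$ is subdivided into relatively open polyhedral cones $\ff$. Let $v_j(C)$ be the probability that the point of $C$ nearest to a standard Gaussian vector lies in the relative interior of a $j$-dimensional face of $C$. Then $\sum_jv_j(C)=1$, and the \emph{Gauss--Bonnet relation} says that $\sum_j(-1)^jv_j(C)=\epsilon(C)$.

\begin{lemma}\label{windows}
There are numbers $c_{\Psi,B}\ge0$, indexed by the windows, such that every real function $f$ on the subsets of $\cO$ satisfies
\[
f(\emptyset)-\sum_\ff(-1)^{r-\dim\ff}f(\Psi_\ff)=\sum_{(\Psi,B)}c_{\Psi,B}\sum_{B'\subseteq B}(-1)^{|B'|}f(\Psi\cup B').
\]
\end{lemma}

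\begin{proof}
For $S\subseteq\cO$, let $f_S(\Psi)$ be $1$ if $\Psi\cap S=\emptyset$ and $0$ otherwise. These functions span all functions, so it is enough to treat $f=f_S$ for all $S$ at once. The inner sum on the right is then
\[
e_{\Psi,B}(S)=\begin{cases}1&\text{if $S\cap\Psi=\emptyset$ and $B\subseteq S$,}\\0&\text{otherwise.}\end{cases}
\]
Let $C_S$ be the cone generated by the $a_o$ with $o\in S$. The faces with $\Psi_\ff\cap S=\emptyset$ subdivide the polar cone $C_S^\circ$. By the Euler and Gauss--Bonnet relations, the left side is
\[
1-(-1)^r\epsilon(C_S^\circ)=1-\epsilon(C_S)=2\sum_{j\text{ odd}}v_j(C_S).
\]
So we must show that $S\mapsto\sum_{j\text{ odd}}v_j(C_S)$ lies in the convex cone $\mathcal C$ generated by the functions $e_{\Psi,B}$.

Consider the polyhedron $Q_S=\{y:\langle a_o,y\rangle\le1\text{ for all }o\in S\}$. For $\xi\in E$, let $y_S(\xi)$ be the point of $Q_S$ nearest to $\xi$, and put $B_S(\xi)=S\cap\cO_=(y_S(\xi))$. By the usual optimality criterion, $(y_S(\xi),B_S(\xi))=(y,B)$ if and only if
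\[
S\cap\cO_>(y)=\emptyset,\qquad S\cap\cO_=(y)=B,\qquad \xi-y\in C_B.
\]
Fix $\xi$, and fix a pair $(y,B)$ with $B\neq\emptyset$ which occurs for some $S$. The third condition does not involve $S$. The first two say that $e_{\Psi,B}(S)=1$ for the window with $\Psi=(\cO_>(y)\cup\cO_=(y))\setminus B$. Summing over the pairs which occur and have $\dim C_B$ odd, we find that $\mathcal C$ contains the function
\[
\pi_\xi(S)=\begin{cases}1&\text{if $\dim C_{B_S(\xi)}$ is odd,}\\0&\text{otherwise.}\end{cases}
\]

Now we let $\xi$ go to infinity along a generic ray. Given $g\in E$, write $g=z+x$, where $z$ and $x$ are the points of $C_S$ and $C_S^\circ$ nearest to $g$. Let $\Gamma=\Gamma_S(g)$ be the face of $C_S$ which contains $z$ in its relative interior. The set of $g$ giving a fixed $\Gamma$ is the orthogonal sum of the relative interior of $\Gamma$ and the cone $C_S^\circ\cap\Gamma^\perp$, which has complementary dimension. So for almost every $g$, the point $x$ is in the relative interior of the latter cone, whence $C_S\cap x^\perp=\Gamma$. Also, for almost every $g$, the point $z$ lies in no cone $C_B\subseteq\Gamma$ of smaller dimension than $\Gamma$.

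Fix such a $g$, and let $N$ run over the positive integers. The point $y_S(Ng)/N$ is the point of $Q_S/N$ nearest to $g$. These closed convex sets decrease to $C_S^\circ$, so $y_S(Ng)/N\to x$. Suppose that $B_S(Ng)=B$ for infinitely many $N$. Passing to the limit gives $\langle a_o,x\rangle=0$ for $o\in B$, and $z\in C_B$. Thus $z\in C_B\subseteq\Gamma$, and so $\dim C_B=\dim\Gamma$.

It follows that for almost every $g$ and all large $N$, the function $\pi_{Ng}$ records whether $\dim\Gamma_S(g)$ is odd, for every $S$. Averaging these elements of $\mathcal C$ over a Gaussian vector $g$ gives $S\mapsto\sum_{j\text{ odd}}v_j(C_S)$.
\end{proof}

The use of nearest points here is modeled on Kempf's optimal destabilizing cocharacters \cite{Kem}.

We now attach a family of vectors to each $F$-stable maximal torus $\bT$. The map $F$ acts on $X=X(\bT)\otimes\RR$ as a positive multiple of an automorphism $\phi$ of finite order. Choose an inner product invariant under $\phi$ and the Weyl group, and let $E=X^\phi$. Then $\dim E$ is the $F$-rank $r(\bT)$. The map $F$ permutes the root subgroups $\bU_\alpha$, and $\phi$ permutes the unit vectors $\alpha/|\alpha|$ with the same orbits. Let $\cO$ be the set of these orbits on the roots. For $o\in\cO$, let $a_o$ be the orthogonal projection of $\alpha/|\alpha|$ to $E$, for any $\alpha\in o$. For a cut $\Psi$, let $\bU_\Psi$ be the product of the $\bU_\alpha$ with $\alpha$ in some orbit belonging to $\Psi$.

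\begin{lemma}\label{rootgroups}
For each cut $\Psi$, the set $\bU_\Psi$ is a connected $F$-stable subgroup normalized by $\bT$. If $(\Psi,B)$ is a window and $\beta$ is monotone on $G$, then
\[
\sum_{B'\subseteq B}(-1)^{|B'|}\beta[TU_{\Psi\cup B'}]\le0.
\]
\end{lemma}

\begin{proof}
Let $y\in E$, and let $\alpha\ne\alpha'$ be roots with $\langle\alpha,y\rangle\ge|\alpha|$ and $\langle\alpha',y\rangle\ge|\alpha'|$. They are not proportional, so for $i,j\ge1$ we have
\[
\langle i\alpha+j\alpha',y\rangle\ge i|\alpha|+j|\alpha'|>|i\alpha+j\alpha'|.
\]
Thus if $i\alpha+j\alpha'$ is a root, its orbit is in $\cO_>(y)$. The first claim follows from the Chevalley commutator formula. The same formula shows that $\bU_\Psi$ is normal in $\bT\bU_{\Psi\cup B}$, and that $\bU_{\Psi\cup B}/\bU_\Psi$ is the direct product of the root subgroups belonging to $B$. By the Lang--Steinberg theorem,
\[
TU_{\Psi\cup B}/U_\Psi=T\ltimes\bigoplus_{o\in B}V_o,\qquad V_o=U_{\Psi\cup\{o\}}/U_\Psi,
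\]
where each $V_o$ is an elementary abelian $p$-group and $U_{\Psi\cup B'}$ maps onto $V_{B'}$. Apply Lemma \ref{fourier} to $\bar\beta$.
\end{proof}

The $F$-stable parabolic subgroups $\bP\supseteq\bT$ correspond bijectively to the faces $\ff$ in $E$. The unipotent radical of $\bP$ is $\bU_{\Psi_\ff}$. If $\bL$ is the Levi complement containing $\bT$, then the $F$-rank of its connected center $\mathbf Z_\bL$ is $\dim\ff$.

\begin{prop}\label{meanformula}
For any class function $\beta$ on $G$,
\[
\beta[G]=\sum_{\bT}\frac{|T|}{|G|}\sum_\ff(-1)^{r(\bT)-\dim\ff}\beta[TU_{\Psi_\ff}],
\]
where $\bT$ runs over all $F$-stable maximal tori and $\ff$ over the faces attached to $\bT$.
\end{prop}

\begin{proof}
We use two standard identities for the Steinberg character. Write $r(\bL)$ for the $F$-rank of $\bL$. The Alvis--Curtis dual of $\St_G$ is $1_G$ \cite[\S\S6.3, 8.2]{Car}, which says that
\[
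1_G=\sum_{\bP}(-1)^{r(\bL)-r(\mathbf Z_\bL)}\frac{|P|}{|G|}\Ind_P^G\Inf_L^P\St_L .
\]
Here $\bP$ runs over all $F$-stable parabolic subgroups, and $\bL$ is an $F$-stable Levi complement of $\bP$. The Deligne--Lusztig formulas $1_L=\sum_{\bT\subseteq\bL}\frac{|T|}{|L|}R_\bT^\bL(1)$ and $\St_L\cdot R_\bT^\bL(1)=(-1)^{r(\bL)-r(\bT)}\Ind_T^L1$, from \cite{DL} or \cite[\S\S7.5, 7.6]{Car}, give
\[
\St_L=\sum_{\bT\subseteq\bL}(-1)^{r(\bL)-r(\bT)}\frac{|T|}{|L|}\Ind_T^L1.
\]
Let $\bU$ be the unipotent radical of $\bP$. Then $\Inf_L^P\Ind_T^L1=\Ind_{TU}^P1$. Each $F$-stable maximal torus of $\bP$ lies in a unique Levi complement, which is $F$-stable, and $U$ permutes the $F$-stable Levi complements simply transitively. So after inflation we may sum over all $\bT\subseteq\bP$, with $|T|/|P|$ in place of $|T|/|L|$. Therefore
\[
1_G=\sum_{\bP}\sum_{\bT\subseteq\bP}(-1)^{r(\bT)-r(\mathbf Z_\bL)}\frac{|T|}{|G|}\Ind_{TU}^G1.
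\]
Take the inner product with $\beta$ and exchange the sums.
\end{proof}

\begin{proof}[Proof of Theorem \ref{liethm}]
Let $\beta$ be monotone with $\beta(1)=0$, and fix $\bT$. Put $f(\Psi)=\beta[TU_\Psi]$ when $\Psi$ is a cut, and $f(\Psi)=0$ otherwise. Only cuts appear in Lemma \ref{windows}, and its right side is at most $0$ by Lemma \ref{rootgroups}. Hence
\[
\sum_\ff(-1)^{r(\bT)-\dim\ff}\beta[TU_{\Psi_\ff}]\ge\beta[T]\ge0.
\]
Proposition \ref{meanformula} now gives $\beta[G]\ge0$.
\end{proof}

\section{Alternating groups}\label{alternating}

\begin{thm}\label{altthm}
The alternating group $A_n$ is good for every $n$.
\end{thm}

The work lies in showing that a long cycle satisfies the conclusion of Lemma \ref{primecond}, however many primes divide its length. Let $\Sigma_k$ be $S_k$ if $k$ is even and $A_k$ if $k$ is odd.

\begin{prop}\label{cycles}
Let $\beta$ be a monotone function on $\Sigma_k$ which is invariant under conjugation by $S_k$. If $c$ is a $k$-cycle, then $\beta(c)\ge\beta(1)$.
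\end{prop}

\begin{proof}
We use induction on $k$ and assume $\beta(1)=0$. Suppose that $S_k$ contains a subgroup $N\rtimes S_l$ with $l<k$ and $N\Sigma_l\le\Sigma_k$. By Lemma \ref{formal}, the induction hypothesis gives
\begin{equation}\label{indhyp}
\beta[Nh]\ge\beta[N]\quad\text{for every $l$-cycle $h\in S_l$.}
\end{equation}

By Lemma \ref{primecond} we may assume $\lambda(k)>1$. Then $k$ has at least three prime divisors, and the largest of them, $p$, is at least $5$. Identify the $k$ points with $C=\langle c\rangle$, and write
\[
C=Z\times R\times D,
\]
where $Z$ is the Sylow $2$-subgroup and $R$ is the Sylow $p$-subgroup. Then $D$ is nontrivial of odd order. Choose generators $z$, $w$, $\delta$ of the three factors. Let $R_0$ be the subgroup of index $p$ in $R$ and, when $k$ is even, let $Z_0$ be the subgroup of index $2$ in $Z$. The value of $\beta$ on an element of $C$ depends only on its order. So with
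\[
I=\beta[Rz\delta],\qquad J=\beta[R_0z\delta],
\]
we have $(p-1)\beta(c)=pI-J$. Our goal is $J\le pI$.

Put $\rho=|D|/\varphi(|D|)$ and $\sigma=\rho p/(p-1)$. Then $\rho$ is at most the product of $j/(j-1)$ over odd $j$ with $3\le j\le p-2$. Using $(j/(j-1))^2\le j/(j-2)$ for $j\ge5$, we get
\begin{equation}\label{rho}
\rho^2\le\tfrac34(p-2).
\end{equation}
When $k$ is odd, $\beta$ is evaluated below only on even permutations.

\smallskip
\emph{Step 1: cosets in $C$.} Let $Y\le C$, and let $h\in C$ have order $l<k$ prime to $|Y|$. Since $Y\times\langle h\rangle$ acts freely, $h$ is an $l$-cycle in a copy of $S_l$ which commutes with $Y$. By \eqref{indhyp}, $\beta[Yh]\ge\beta[Y]$. In particular,
\begin{equation}\label{Ibound}
I\ge\beta[R].
\end{equation}
For $Y\le ZR$, the mean $\beta[YD]$ is the average of $\beta[Yh]$ over $h\in D$, and a fraction $1/\rho$ of these $h$ generate $D$. Therefore
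\begin{equation}\label{sandwich}
\beta[Y]\le\beta[Y\delta]\le\rho\,\beta[YD]-(\rho-1)\beta[Y].
\end{equation}

\smallskip
\emph{Step 2: a wreath product.} We claim that
\begin{equation}\label{wreath}
\beta[ZR_0D]\le\beta[Zw]=\frac{p\,\beta[ZR]-\beta[ZR_0]}{p-1}.
\end{equation}
The equality is immediate. Put $M=ZD$, and let the wreath product $M^R\rtimes R$ act on the set $M\times R$. Let $N\le M^R$ consist of the tuples whose product lies in $Z$. If a tuple $n$ has product $a$, then $nw$ has the same cycle type as the element $aw$ of $C$. Hence $\beta[Nw]=\beta[Zw]$, and the same holds for every generator of $R$. Since $NR_0$ is normal of index $p$ in $NR$, we get $\beta[NR_0]\le\beta[Zw]$.

Assign the integers $1,1,-2,1,-1,\dots,1,-1$ to the $p$ cosets of $R_0$ in $R$, and let $e_i$ be the integer assigned to the coset of $i\in R$. These integers are prime to $|D|$ and have sum $0$. So the tuples $(ad^{e_i})_{i\in R}$ with $a\in Z$ and $d\in D$ form a subgroup of $N$ which commutes with $R_0$. Together with $R_0$ it generates a cyclic group of order $k/p$ acting freely. This group is conjugate to $ZR_0D$ and lies in the solvable group $NR_0$, which proves \eqref{wreath}.

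\smallskip
\emph{Step 3: odd $k$.} Here $Z=1$. By \eqref{sandwich}, \eqref{wreath} and \eqref{Ibound},
\[
J\le\rho\,\beta[R_0D]\le\sigma\beta[R]\le\sigma I.
\]
By \eqref{rho} we have $\rho\le p-1$, so $\sigma\le p$ and we are done. From now on $k$ is even.

\smallskip
\emph{Step 4: involutions.} Let $C_0=Z_0RD$ be the subgroup of index $2$ in $C$, and put
\[
m=\beta[C_0]\ge0,\qquad \nu=\frac{p-1}{2p}\,m.
\]
Think of the points as $\mathbb Z/k$. The reflections $i\mapsto j-i$ with $j$ odd form a coset of $C_0$ and have no fixed points. Those with $j$ even form another coset and have two fixed points. By Lemma \ref{primecond}, $\beta\ge m$ on both kinds of involution. The involution of $C$ is of the first kind, so
\begin{equation}\label{evenbound}
\beta[Y]\ge m/2\quad\text{if $Y\le C$ has even order.}
\end{equation}

Next let $h\in C$ have odd order $l>1$. We claim that $\beta(h)\ge m/2$. Write the set of points as $\langle h\rangle\times\Omega$. Divide $\Omega$ into blocks of size $4$, together with one block of size $2$ if $k\equiv2\pmod4$. Let $A$ be the direct product of regular elementary abelian groups on the blocks. Let $Q\le A^l$ consist of the tuples with product $1$. It is normalized by $S_l$, and every element of $Qh$ has the cycle type of $h$. So $\beta(h)\ge\beta[Q]$ by \eqref{indhyp}. A four-group contains $l$ nonidentity elements with product $1$, allowing repeats, and a group of order $2$ contains $l-1$. Hence $Q$ contains an involution with no fixed points or with two, and $\beta[Q]\ge m/2$. This proves the claim.

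Taking $l=p$ gives
\begin{equation}\label{pbound}
\beta[Y]\ge\nu\quad\text{if $Y\le C$ has order divisible by $p$.}
\end{equation}
We also get
\begin{equation}\label{lastbound}
\beta[Z_0R_0\delta]\ge\nu.
\end{equation}
Indeed, if $Z_0R_0=1$ this is the claim for $h=\delta$. Otherwise it follows from \eqref{sandwich} together with \eqref{evenbound} or \eqref{pbound}.

\smallskip
\emph{Step 5: even $k$.} The elements of $Z\setminus Z_0$ are the generators of $Z$. So by \eqref{sandwich} and \eqref{pbound},
\[
2\beta[ZR]\le2\beta[ZR\delta]=I+\beta[Z_0R\delta]\le I+\rho m-(\rho-1)\nu.
\]
Now apply in turn \eqref{sandwich} with \eqref{lastbound}, then \eqref{wreath}, and then the previous line with \eqref{evenbound}:
\begin{align*}
J&=2\beta[ZR_0\delta]-\beta[Z_0R_0\delta]\\
&\le2\rho\,\beta[ZR_0D]-2(\rho-1)\beta[ZR_0]-\nu\\
&\le2\sigma\beta[ZR]-2(\sigma-1)\beta[ZR_0]-\nu\\
&\le\sigma\bigl(I+\rho m-(\rho-1)\nu\bigr)-(\sigma-1)m-\nu\\
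&=\sigma I+(\sigma\rho-\sigma+1)(m-\nu).
\end{align*}
We have $m-\nu=\nu(p+1)/(p-1)$, and $0\le\nu\le I$ by \eqref{Ibound} and \eqref{pbound}. Thus $J\le\kappa I$, where
\[
\kappa=\sigma+(\sigma\rho-\sigma+1)\frac{p+1}{p-1}.
\]
For fixed $p$ this increases with $\rho\ge1$. If $p=5$, then $\rho=3/2$ and $\kappa=153/32<5$. If $p=7$, then $\rho\le15/8$ and $\kappa\le583/96<7$. If $p\ge11$, then \eqref{rho} gives $\sigma\rho\le\frac34(p-1)$, so
\[
\kappa\le(\sigma\rho+1)\frac{p+1}{p-1}\le\frac34(p+1)+\frac65<p.
\]
In every case $J\le pI$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{altthm}]
We use induction on $n$. Let $\beta$ be monotone on $A_n$. Averaging over conjugation by $S_n$ changes neither $\beta(1)$ nor $\beta[A_n]$, so we may assume that $\beta$ is invariant under $S_n$. Partition $A_n$ according to the cycle which contains the point $1$. It suffices to show that $\beta[X]\ge\beta(1)$ for each part $X$.

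Let $c$ be the cycle defining $X$. Let $\Delta$ be its set of points, $k=|\Delta|$, and $\Delta'$ the complement of $\Delta$. If $|\Delta'|\le1$, then $X=\{c\}$ and $k$ is odd, and Proposition \ref{cycles} applies to $\Alt(\Delta)$. Otherwise, $A_n\cap(\Sym(\Delta)\times\Sym(\Delta'))$ maps onto $\Sym(\Delta)$ with kernel $\Alt(\Delta')$, and $X$ is the preimage of $c$. Proposition \ref{cycles} and the induction hypothesis give
\[
\beta[X]=\bar\beta(c)\ge\bar\beta(1)=\beta[\Alt(\Delta')]\ge\beta(1).\qedhere
\]
\end{proof}

\section{Sporadic groups}\label{sporadic}

\begin{thm}\label{sporthm}
The $26$ sporadic simple groups and the Tits group are good.
\end{thm}

In this section $\beta$ is monotone and $\beta(1)=0$. We start with two inequalities valid in any finite group.

\begin{lemma}\label{subadd}
If a $2$-subgroup $S$ is generated by subgroups $H_1$ and $H_2$, then $\beta[S]\le\beta[H_1]+\beta[H_2]$.
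\end{lemma}

\begin{proof}
In a nontrivial irreducible representation of $S$, the fixed spaces of $H_1$ and $H_2$ meet trivially. So $\theta=\Ind_1^S1-\Ind_{H_1}^S1-\Ind_{H_2}^S1+1_S$ is a sum of nontrivial irreducible characters. Since $2$-groups are monomial, each of these is $\Ind_K^S\psi$ for a nontrivial linear character $\psi$ of some $K\le S$. Let $K_1/\ker\psi$ be the subgroup of order $2$ in the cyclic group $K/\ker\psi$. The Galois conjugates of $\psi$ have the same inner product with $\beta|_K$, and their sum is $\Ind_{\ker\psi}^K1-\Ind_{K_1}^K1$. Hence $\langle\beta|_K,\psi\rangle\le0$ by monotonicity. Thus $\langle\beta|_S,\theta\rangle\le0$, which is the claim.
\end{proof}

\begin{lemma}\label{inversion}
Let $y$ have odd prime order and be inverted by an involution $s$. If $Y$ is a $2$-group centralizing $y$, then $\beta[\langle y\rangle Y]\le\beta[Y]+\beta(s)$.
\end{lemma}

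\begin{proof}
By Sylow's theorem in the normalizer of $\langle y\rangle$, we may replace $s$ by a conjugate so that $S=\langle Y,s\rangle$ is a $2$-group. Let $S_0=C_S(y)$, which has index $2$ in $S$. For $u\in S\setminus S_0$, every element of $\langle y\rangle u$ is conjugate to $u$. So Lemma \ref{primecond} gives
\[
\beta[\langle y\rangle Y]\le\beta[\langle y\rangle S_0]\le\beta[\langle y\rangle S_0s]=2\beta[S]-\beta[S_0].
\]
Now $\beta[S_0]\ge\beta[Y]$, and $\beta[S]\le\beta[Y]+\beta(s)/2$ by Lemma \ref{subadd}.
\end{proof}

Let $g$ have order $30e$ with $e\in\{1,2\}$. By \eqref{mobius} and monotonicity,
\begin{equation}\label{thirty}
\begin{split}
8\beta(g)&=30b_{30e}-15b_{15e}-10b_{10e}-6b_{6e}+5b_{5e}+3b_{3e}+2b_{2e}-b_e\\
&\ge-\min\{b_{15e},b_{10e},b_{6e}\}+5b_5+3b_3+2b_{2e}-b_e.
\end{split}
\end{equation}

\begin{defn}
An element $y$ of order $3$ or $5$ is \emph{shielded} if there are an involution $s$ inverting $y$ and an elementary abelian $2$-subgroup $Q$ normalized by $y$, such that $C_Q(y)=1$ and $Q$ contains a conjugate of $s$.
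\end{defn}

\begin{ex}\label{shieldex}
Each of the groups $A_5$, $\mathrm{PSL}_2(16)$ and $Th$ has a single class of involutions. The elements of order $3$ in $A_5$ are shielded, by the subgroups $S_3$ and $A_4$. The elements of order $5$ in $\mathrm{PSL}_2(16)$ are shielded, by the subgroups $D_{30}$ and $2^4{:}15$. So are those in $Th$, which form one class, by the subgroups $S_5$ and $2^5.L_5(2)$. An element which is shielded in a subgroup is shielded in the whole group.
\end{ex}

\begin{lemma}\label{shielded}
If $g$ has order $30$ or $60$ and some power of $g$ is shielded, then $\beta(g)\ge0$.
\end{lemma}

\begin{proof}
Let $y$ be the shielded power, of order $\ell\in\{3,5\}$. All elements of $Qy$ are conjugate to $y$, so $\beta(y)\ge\beta[Q]\ge\beta(s)/2$ by Lemma \ref{primecond}. Hence $\ell b_\ell=(\ell-1)\beta(y)\ge\beta(s)$. By Lemma \ref{inversion}, $b_{2\ell e}\le b_{2e}+\beta(s)$. Now \eqref{thirty} gives $8\beta(g)\ge b_{2e}-b_e\ge0$.
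\end{proof}

\begin{proof}[Proof of Theorem \ref{sporthm}]
The element orders, centralizers and subgroups quoted here and in Example \ref{shieldex} are from the Atlas \cite{Atlas}; see also \cite{BMW} for the Monster. All element orders in these groups are at most $119$, and $90$ does not occur. So by Lemma \ref{primecond}, $\beta(g)\ge0$ unless $g$ has order $30$ or $60$.

Call $g$ \emph{isolated} if it has order $30$ and $C_G(g^2)=\langle g\rangle$. In that case $8\beta(g)\ge-b_{15}$ by \eqref{thirty}, while $8\beta(g^2)=15b_{15}-5b_5-3b_3\ge7b_{15}$. So the sum of $\beta$ over the generators of $\langle g\rangle$ and of $\langle g^2\rangle$ is nonnegative. The subgroup $\langle g^2\rangle$ determines $\langle g\rangle$, so no element is counted twice. It remains to show that $\beta(g)\ge0$ when $g$ has order $30$ or $60$ and is not isolated. Let $x$ and $y$ be powers of $g$ of orders $5$ and $3$. Then $|C_G(xy)|>30$.

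The Tits group and thirteen of the sporadic groups have no elements of order $30$. In $McL$, $Co_3$, $Co_2$, $Fi_{22}$, $Th$ and $J_4$, elements of order $15$ have centralizers of order at most $30$. Seven groups remain.

\emph{The group $HN$.} The only class of order $15$ with centralizer larger than $30$ is $15A$, for which $C_G(x)=5\times U_3(5)$. The group $U_3(5)$ has one class of elements of order $3$ and contains $A_5$. So $y$ is shielded.

\emph{The group $Co_1$.} Here $C_G(x)$ is $5\times J_2$, $5\times(A_5\times A_5).2$ or $5^{1+2}{:}\mathrm{SL}_2(5)$. In the third case $|C_G(xy)|=30$, which is excluded. Every element of order $3$ in $J_2$ or in $A_5\times A_5$ lies in a subgroup $A_5$. So $y$ is shielded.

\emph{The groups $Fi_{23}$ and $Fi_{24}'$.} Each has one class of elements of order $5$, and $\mathrm{PSL}_2(16)<\mathrm{Sp}_4(4)<Fi_{23}<Fi_{24}'$. So $x$ is shielded.

\emph{The Baby Monster and the Monster.} Each contains $Fi_{23}$ and $Th$, and has two classes $5A$ and $5B$ of elements of order $5$. Their centralizers are $5\times HS{:}2$ and $5^{1+4}{:}2^{1+4}.A_5$ in the Baby Monster, and $5\times HN$ and $5^{1+6}{:}2.J_2$ in the Monster. An element of order $5$ in $Fi_{23}$ centralizes $A_7$, so it is in $5A$. An element of order $5$ in $Th$ generates the center of a group $5^{1+2}$, so it is a commutator in its centralizer and is in $5B$. Thus $x$ is shielded.

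In these six groups Lemma \ref{shielded} gives $\beta(g)\ge0$.

\emph{The group $Ly$.} There are no elements of order $60$ and there is one class of involutions. The involution $t=g^{15}$ has centralizer $2.A_{11}$. The image of $y$ in $A_{11}$ is inverted by a product of four disjoint transpositions, and such a product lifts to an involution $s$. The coset $\langle ty\rangle s$ consists of involutions, so $b_6\le\beta(t)=2b_2$ by Lemma \ref{primecond}. Now \eqref{thirty} gives $\beta(g)\ge0$.
\end{proof}

\section{The isovariant Borsuk--Ulam theorem}\label{final}

\begin{thm}\label{mainthm}
Let $G$ be a finite group and let $V$ and $W$ be representations of $G$. If there is an isovariant map $V\to W$, then
\[
\dim V-\dim V^G\le\dim W-\dim W^G.
\]
\end{thm}

We first assemble the three cases.

\begin{prop}\label{allgood}
Every finite group is good.
\end{prop}

\begin{proof}
By Lemma \ref{formal} it suffices to treat simple groups. Groups of prime order are good by definition. By the classification, a nonabelian finite simple group is an alternating group, a sporadic group, the Tits group, or the quotient by its center of $\bG^F$ for some simply connected simple algebraic group $\bG$. Apply Theorems \ref{altthm}, \ref{sporthm} and \ref{liethm}, together with Lemma \ref{formal} in the last case.
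\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $\beta$ be the monotone function of Proposition \ref{topology}. By Proposition \ref{allgood},
\[
\dim V-\dim W=\beta(1)\le\beta[G]=\dim V^G-\dim W^G.\qedhere
\]
\end{proof}

\begin{cor}\label{manifolds}
Let $G$ be finite, and let $f:M\to N$ be a continuous isovariant map of smooth $G$-manifolds without boundary. For every $H\le G$ and $x\in M^H$, the codimension of $M^H$ at $x$ is at most the codimension of $N^H$ at $f(x)$.
\end{cor}

\begin{proof}
The points $x$ and $f(x)$ have arbitrarily small neighborhoods which are $H$-homeomorphic to $T_xM$ and $T_{f(x)}N$. So $f$ restricts to an $H$-isovariant map between these representations, and Theorem \ref{mainthm} applies to $H$.
\end{proof}

\begin{thm}\label{characters}
For every finite group $G$, the character $\Ind_1^G1-1_G$ is a nonnegative rational combination of the characters $\Ind_H^G1-\Ind_K^G1$, where $K\le G$ and $H$ is a normal subgroup of prime index in $K$.
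\end{thm}

\begin{proof}
Work in the space of real functions whose value at $g$ depends only on the conjugacy class of $\langle g\rangle$. Such a function is monotone exactly when its inner product with every $\Ind_H^G1-\Ind_K^G1$ is at most $0$. By Proposition \ref{allgood}, its inner product with $\Ind_1^G1-1_G$ is then at most $0$. Farkas' lemma gives a nonnegative combination. The coefficients can be taken rational because all these characters have integer values.
\end{proof}

In terms of Dedekind zeta functions, Theorem \ref{characters} says the following. For a Galois extension $L/k$ of number fields, some positive power of $\zeta_L/\zeta_k$ is a product of quotients $\zeta_{E'}/\zeta_E$, where $k\subseteq E\subset E'\subseteq L$ and $E'/E$ is cyclic of prime degree.

\begin{rem}
Combining Theorem \ref{mainthm} with Wasserman's results on tori and extensions, every compact Lie group whose identity component is a torus is a Borsuk--Ulam group. We make no claim about groups with nonabelian identity component.
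\end{rem}

\end{document}
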